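\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ux}{{\boldsymbol x}}
\newcommand{\uz}{{\boldsymbol z}}
\newcommand{\Kx}{K[[\ux]]}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
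\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Minimal normal forms]{Minimal Normal Forms of Non-Degenerate
  Hypersurface Singularities in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Under his condition A, Arnol'd reduced all power series with a given
  principal part to a normal form built from a basis of the Milnor
  algebra. Wall, and in arbitrary characteristic Boubakri, Greuel and
  Markwig, weakened A to a condition AA, at the price of superfluous
  parameters. We remove these parameters, in any number of variables and
  any characteristic, assuming AA and a simple condition on the vertices
  and edges of the polytope. The resulting normal form meets each right
  equivalence class finitely often, its number of parameters is given by
  the Milnor number and a lattice point count, and no algebraic family
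  with fewer parameters suffices. The condition on the polytope is not
  needed for curves. It cannot be omitted in three or more variables in
  any positive characteristic. Without any assumption on the principal
  part, we also cut the known normal forms for right and contact
  equivalence down to a number of terms which is linear in the Milnor
  respectively Tjurina number.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of any characteristic, in
the ring $\Kx=K[[x_1,\ldots,x_n]]$, $n\ge2$, with maximal ideal $\m$. We
write $f\sim_r g$ (\emph{right equivalence}) if an automorphism of $\Kx$
takes $f$ to $g$, and $f\sim_c g$ (\emph{contact equivalence}) if it does
so up to a unit. The partial derivatives of $f$ generate the ideal
$\jj(f)$. The \emph{Milnor algebra} $M_f=\Kx/\jj(f)$ has dimension
$\mu(f)$, and the \emph{Tjurina algebra} $M_f/\langle f\rangle$ has
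dimension $\tau(f)$.

Fix a $C$-polytope $P$, for instance a convenient Newton diagram, and a
polynomial $f_0$ with support in $P$. The normal form problem asks for a
small set $B$ of monomials above $P$ such that every power series with
principal part $f_0$ is equivalent to a member of the family
\begin{equation}\label{eq:family}
  f_0+\sum_{b\in B}c_b\,b,\qquad c_b\in K.
\end{equation}
Let $M_f^+\subseteq M_f$ be the span of the monomials strictly above $P$.
For right equivalence the best one can hope for is that $B$ is a basis of
$M_{f_0}^+$ (see Proposition~\ref{prop:lower}).

Arnol'd \cite[Theorem~9.5]{Arn74} achieved this over $\mathbb C$ under
his condition A. That condition holds for quasihomogeneous $f_0$, but it
fails already for Newton non-degenerate plane curves. Wall \cite{Wal99}
observed that the proof works under a weaker condition AA if $B$ is taken
from a \emph{regular basis}, that is, from a basis of a graded algebra
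which is in general larger than $M_{f_0}$. Boubakri, Greuel and Markwig
\cite[Theorems~4.4, 4.5, Corollaries~4.6, 4.7]{BGM11} extended this to
any characteristic and to contact equivalence. The number of superfluous
parameters in these normal forms is unbounded (Example~\ref{ex:J}).
B\"ohm, Marais and Pfister \cite{BMP20,BMP24} gave normal forms from a
basis of the Milnor algebra for Newton non-degenerate singularities in
\emph{two complex} variables, even for whole $\mu$-constant strata. They
overcome the failure of condition A by analysing the syzygies of the two
partial derivatives. We know of no such result in more variables or in
positive characteristic.

Our main result, Theorem~\ref{thm:main}, holds for every $n$ and every
characteristic. It assumes AA and that $P$ is \emph{wide}
(Definition~\ref{def:wide}). The Newton diagram of a convenient
$f\in\m^3$ is wide, for example, if no vertex has both a coordinate $0$
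and a coordinate $1$. The theorem produces a basis $B$ of $M_{f_0}^+$ for
which \eqref{eq:family} is a normal form. It has
\[
  \mu(f_0)-\kappa(P)
\]
parameters, where $\kappa(P)$ is the lattice point count
\eqref{eq:kappa}. The normal form is unique with respect to coordinate
changes of positive filtration, it meets each right equivalence class
finitely often, and no algebraic family with fewer parameters can replace
it. This covers all plane curves satisfying AA. After a change of the
polytope it covers all convenient Newton non-degenerate $f\in\m^3$ in
three variables (Corollary~\ref{cor:low}).

One would like to drop the hypothesis on $P$ altogether. This is
impossible. In positive characteristic a basis of $M_{f_0}^+$ suffices
for all convenient Newton non-degenerate $f_0$ if and only if $n=2$, and
in characteristic zero it does not suffice for $n\ge4$
(Corollary~\ref{cor:sharp}). For polytopes which are not wide we leave
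open the case $n=3$ in characteristic zero.

Theorem~\ref{thm:general} makes no assumption on $P$ or $f_0$, and it
sharpens both \cite[Theorem~4.4]{BGM11} and \cite[Theorem~4.5]{BGM11}.
It shows that a given $f$ needs at most $\mu(f)-\kappa(P)$ of the terms
for right equivalence, and at most $\tau(f)-\kappa(P)+1$ for contact
equivalence. For contact equivalence we do not claim minimality.

The idea is to keep Arnol'd's coordinate changes, but to eliminate terms
in the order given by the valuation of $x_1\cdots x_n\,g$ instead of that
of $g$. This shifted filtration is familiar from the study of the
spectrum and of Bernstein polynomials \cite{Sai88,BGMM89}. It is
introduced in Section~\ref{sec:filt}, together with wide polytopes.
Section~\ref{sec:div} contains the division theorem on which the main
result rests. The normal forms are derived in Section~\ref{sec:nf}, and
Section~\ref{sec:ex} gives examples and counterexamples.

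\section{Shifted filtrations and wide polytopes}\label{sec:filt}

Inequalities between vectors are meant componentwise. We denote the unit
vectors by $e_i$ and put $\one_I=\sum_{i\in I}e_i$ and
$\one=(1,\ldots,1)$. A finite set $W\subset\Q^n_{>0}$ of \emph{weights}
defines
\[
  \lambda(r)=\min_{w\in W}w\cdot r\quad(r\in\R^n),\qquad
  P=\{r\ge0\mid\lambda(r)=1\}.
\]
Such a $P$ is a \emph{$C$-polytope}. We assume that each $w\in W$ defines
a facet of $P$, that is, a face of dimension $n-1$. For all
$r,r'\in\R^n$ we have
\begin{equation}\label{eq:super}
  \lambda(r+r')\ge\lambda(r)+\lambda(r').
\end{equation}

Put $\theta_i=x_i\partial_{x_i}$. The elements of $\Der=\Der_K(\Kx)$ are
series in the monomials $\ux^a\theta_i$ with $a\in\Z^n$, $a\ge-e_i$. For
$\gamma\in\Q^n$ we set
\[
  v^\gamma(\ux^a)=v^\gamma(\ux^a\theta_i)=\lambda(a+\gamma),
\]
and we extend $v^\gamma$ to $\Kx$ and $\Der$ by taking the minimum over
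the monomials which occur. The values are bounded below and have a common
denominator, and each is taken by finitely many monomials. The usual
piecewise valuation is $v=v^0$. Let
\[
  F_+=\{g\in\Kx\mid v(g)>1\},\qquad D_+=\{\xi\in\Der\mid v(\xi)>0\},
\]
and let $\kappa(P)=\dim\Kx/F_+-\dim\Der/D_+$. Explicitly,
\begin{equation}\label{eq:kappa}
  \kappa(P)=\#\{\alpha\in\N^n\mid\lambda(\alpha)\le1\}
  -\sum_{i=1}^n\#\{\alpha\in\N^n\mid\lambda(\alpha-e_i)\le0\}.
\end{equation}

We fix a polynomial $f_0\ne0$ with support in $P$; any principal part of
an element of $\m$ has this form after rescaling $P$. Then
\[
  X=f_0+F_+
\]
is the set of power series $f$ with principal part $\In_P(f)=f_0$, and
$M_f^+$ is the image of $F_+$ in $M_f$.

For $\xi\in D_+$ define $\varphi_\xi$ by $x_i\mapsto x_i+\xi(x_i)$. These
maps are exactly the automorphisms which induce the identity on the
graded ring of each single weight $w\in W$. Hence they form a group $G$.
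Both $G$ and $(1+\m)\rtimes G$ act on $X$, and on jets they act through
connected algebraic groups.

\begin{lemma}\label{lem:taylor}
  Let $u\in\m$ and $\xi\in D_+$ with $v^\gamma(u),v^\gamma(\xi)\ge t-1$.
  Then for all $f\in X$
  \[
    (1+u)\,\varphi_\xi(f)=f+uf_0+\xi f_0+g\quad\text{with }
    g\in F_+,\ v^\gamma(g)>t.
  \]
\end{lemma}

\begin{proof}
  If $\xi=\sum g_i\theta_i$, then
  $\varphi_\xi(\ux^\alpha)=\ux^\alpha\prod(1+g_i)^{\alpha_i}$. So every
  exponent of $g$ has the form $\alpha+a_1+\ldots+a_m$ with $m\ge1$,
  where $\alpha\in\supp(f)$, the $a_l$ are exponents of $u$ or $\xi$, and
  $m\ge2$ or $\lambda(\alpha)>1$. Since $\lambda(a_l)>0$ and
  $\lambda(a_1+\gamma)\ge t-1$, the claim follows from \eqref{eq:super}.
\end{proof}

\begin{definition}
  Let $E_t$ be the span of the monomials in $F_+$ with $v^\gamma=t$. Let
  $N_t\subseteq E_t$ consist of the $E_t$-components of all $\xi f_0$,
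  respectively of all $uf_0+\xi f_0$, with $u$ and $\xi$ as in
  Lemma~\ref{lem:taylor}. A set of monomials which is a basis of
  $\bigoplus_tE_t/N_t$ is a \emph{right}, respectively \emph{contact
  $\gamma$-basis}.
\end{definition}

A $\gamma$-basis is computed from $f_0$ by linear algebra in each degree.
A $0$-basis is the part above $P$ of a regular basis in the sense of
\cite{BGM11}. \emph{Condition AA} says that a right $0$-basis is finite.
By successive approximation it implies, for all $f\in X$ and all
sufficiently large $t$,
\begin{equation}\label{eq:AA}
  v(g)\ge t\quad\Longrightarrow\quad
  g=\zeta f\ \text{ for some }\zeta\in\Der\text{ with }v(\zeta)\ge t-1.
\end{equation}
In particular $\mu(f)<\infty$.

\begin{remark}\label{rem:AA}
  We recall how AA is verified (cf.\ \cite{Kou76,Wal99}). The graded
  algebra of $\Kx$ for $v$ is finitely generated. The parts of degree
  $v(\xi)+1$ of the elements $\xi f_0$ span an ideal in it. By the
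  Nullstellensatz, AA holds if this ideal has no zero besides the origin.
  Any other point is given by a face $\sigma$ of $P$ and some
  $q\in(K^*)^n$: it maps $\ux^\alpha$ to $q^\alpha$ if $\alpha$ lies in
  the cone over $\sigma$, and to $0$ otherwise. It maps $\theta_if_0$ to
  $\theta_if_\sigma(q)$, where $f_\sigma$ is the part of $f_0$ supported
  on $\sigma$.

  If $P$ is the Newton diagram of $f_0$, then $f_0$ is
  \emph{convenient}. If moreover no $f_\sigma$ has a critical point in
  $(K^*)^n$, then $f_0$ is \emph{Newton non-degenerate} (NND). The same
  words are used for the elements of $X$. Thus convenient NND principal
  parts satisfy AA.
\end{remark}

\begin{definition}\label{def:wide}
  The polytope $P$ is \emph{wide} if the following hold for all $i\ne j$.
  \begin{itemize}
  \item[(W1)] No vertex $u$ of $P$ has $0<u_i<1$.
  \item[(W2)] No edge of $P$ meets the hyperplane $r_i=r_j$ in a single
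    point $q$ with $0<q_i<1$.
  \item[(W3)] $e_i+e_j\notin P$.
  \end{itemize}
  An edge between lattice points $u,u'$ is \emph{thin} if, for some
  $i\ne j$ and some order of the end points, $(u_i,u_j)=(1,0)$ and
  $u'_i=0<u'_j$.
\end{definition}

\begin{proposition}\label{prop:wide}
  \begin{enumerate}
  \item If $W=\{w\}$, then $P$ is wide if and only if $w_i+w_j<1$ for
    $i\ne j$.
  \item The Newton diagram of a convenient $f\in\m^3$ is wide if and only
    if it has no thin edge.
  \item If $n=2$, $f_0$ satisfies AA and $\mu(f_0)>1$, then $P$ is wide.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) The vertices are the $e_i/w_i$. The edge from $e_i/w_i$ to
  $e_j/w_j$ meets $r_i=r_j$ at $q_i=1/(w_i+w_j)$, and the other edges
  meet it only where $r_i=0$.

  (b) Here (W1) and (W3) are clear, and a thin edge violates (W2).
  Conversely, suppose that an edge between lattice points $u,u'$ violates
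  (W2). Then $u$ and $u'$ lie strictly on opposite sides of $r_i=r_j$. As
  $q_i+q_j<2$, we may assume $(u_i,u_j)=(1,0)$. Now $q_i<1$ forces
  $u'_i=0<u'_j$.

  (c) Let $u$ be a vertex off the axes. By \eqref{eq:AA} there are $M$,
  $\alpha\in\supp(f_0)$ and $c$ with $Mu=c+\alpha$ and
  $\lambda(c)\ge M-1$. So $\alpha$ lies on both facets through $u$, and
  $u=\alpha\ge(1,1)$. Suppose $\lambda(1,1)\ge1$. If $P$ has one facet,
  then $\mu(f_0)=(1/w_1-1)(1/w_2-1)\le1$ by
  \cite[Proposition~2.4]{BGM11}. Otherwise $(1,1)$ is the only vertex off
  the axes, and $f_0\in\m^2$ contains $x_1x_2$ and at most one of
  $x_1^2,x_2^2$, so that $\mu(f_0)=1$. Hence $\lambda(1,1)<1$, and
  (W1)--(W3) follow.
\end{proof}

Wideness will be used only through the next lemma.

\begin{lemma}\label{lem:vertices}
  Let $P$ be wide, let $C$ be the cone over a facet with weight $w$, and
  let $|I|\ge2$. Then every vertex $r$ of the polyhedron
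  $C_I=C\cap\{r\ge\one_I\}$ satisfies $\lambda(r)\le|I|-1$. Moreover,
  $w_i+w_j<1$ for $i\ne j$.
\end{lemma}

\begin{proof}
  Each $C_J$ is non-empty with recession cone $C$, and $\lambda$ is
  linear on $C$. Let $|J|\in\{1,2\}$. A vertex of $C_J$ is either $u/u_i$
  for a vertex $u$ of $P$ and $i\in J$, or it is $q/q_i$, where
  $J=\{i,j\}$ and $q$ is the only point of some edge on $r_i=r_j$. By
  (W1) and (W2) it satisfies $\lambda\le1$. Hence every $r\in C_J$ is a
  sum $r'+r''$ with $r'\in C_J$, $r''\in C$ and $\lambda(r')\le1$.

  By induction, every $r\in C_I$ is a sum $r'+r''$ with $r'\in C_I$,
  $r''\in C$ and $\lambda(r')\le|I|-1$. Indeed, for $|I|\ge3$ start with
  such a sum for $I\setminus\{i\}$. If $t=1-r'_i>0$, then
  $r''/t\in C_{\{i\}}$. Split it as $s'+s''$ and replace $r',r''$ by
  $r'+ts',ts''$. If $r$ is a vertex of $C_I$, then $r''=0$, which proves
  the first claim.

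  Finally, a vertex $r$ of $C_{\{i,j\}}$ gives
  $w_i+w_j\le w\cdot r\le1$. Equality throughout would mean
  $r=e_i+e_j\in P$, contrary to (W3).
\end{proof}

For surfaces, thin edges can be removed. The moves below resemble those
which lead to the minimal diagrams of Braun and N\'emethi \cite{BN07}.

\begin{proposition}\label{prop:three}
  Let $n=3$, and let $f_0\in\m^3$ be convenient and NND with Newton
  diagram $P$. Then a subset of $W$ defines a wide polytope $P'$ with
  respect to which $\In_{P'}(f_0)$ satisfies AA.
\end{proposition}

\begin{proof}
  Starting with $P'=P$ we remove facets while keeping two properties.
  First, every edge of $P'$ meets $P$. Second, every vertex of $P'$ which
  is not a vertex of $P$ is \emph{new}. This means that, up to a
  permutation of the coordinates, it lies on the third axis and in only
  one facet, and this facet contains a point $(1,0,a)\in\supp(f_0)$.

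  Suppose that a thin edge of $P'$ joins two vertices of $P$, say
  $u=(1,0,a)$ and $u'=(0,b,c)$ with $b>0$. As $a\ge2$, the edge lies in
  no coordinate plane. So the cone $C$ spanned by $u,u',e_3$ is a union
  of cones over facets. Let $w$ be the weight of the facet outside $C$
  which contains the edge, and replace the function defining $P'$ by $w$
  on $C$. The new function is concave across every wall, hence concave on
  the orthant. It is therefore the minimum of the remaining weights. The
  two properties persist, and the number of facets has dropped.

  When no such edge is left, all vertices of $P'$ have coordinate sum
  $>2$, since a new vertex has coordinate $1/w_3>a\ge2$. This gives (W1),
  (W3), and (W2) for the edges in coordinate planes. Any other edge lies
  in two facets, so it joins vertices of $P$. It satisfies (W2) by the
  proof of Proposition~\ref{prop:wide}(b).

  For AA we use Remark~\ref{rem:AA}. A face $\sigma$ of $P'$ which is not
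  a new vertex meets $P$ in a non-empty face, so $f_\sigma$ has no
  critical point in the torus. For a new vertex take
  $\xi=x_3^M\partial_{x_1}$ with $M$ large. Its valuation for $P'$ is
  $Mw_3-w_1$, where $w$ belongs to the only facet through the vertex. The
  part of degree $Mw_3-w_1+1$ of $\xi\In_{P'}(f_0)$ contains
  $x_3^{M+a}$. So it does not vanish at the points belonging to this
  vertex.
\end{proof}

\section{Division by the Jacobian ideal}\label{sec:div}

Let $\Ham(f)\subseteq\Der$ be the submodule generated by the derivations
$f_{x_i}\partial_{x_j}-f_{x_j}\partial_{x_i}$. If $\mu(f)<\infty$, the
Koszul complex of the partial derivatives has no higher homology, so
$\Ham(f)=\{\xi\mid\xi f=0\}$.

\begin{theorem}[Division]\label{thm:div}
  Let $f_0$ satisfy AA and let $f\in X$.
  \begin{enumerate}
  \item Every $g\in\jj(f)$ can be written as $g=\xi f$ with
    $v^{\one}(\xi)\ge v^{\one}(g)-1$. Moreover, $\mu(f)=\mu(f_0)$.
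  \item If $P$ is wide, then $\xi f\in F_+$ implies $\xi\in D_+$.
  \end{enumerate}
\end{theorem}

Part (a) says that condition A becomes true after the shift. For
convenient NND complex germs it is known, see \cite{BGMM89,Sai88}. Part
(b) is the main point. Both will follow from a diagram chase in a Koszul
complex spread over the simplex of weights, in the spirit of
\cite{Kou76}. Lemma~\ref{lem:top} is a variant of the convexity argument
behind the vanishing theorems on toric varieties
\cite[\S\S9.1--9.2]{CLS11}.

Let $\Sigma=\{w\ge0\mid\sum w_i=1\}$ and $h(w)=\min_{r\in P}w\cdot r$.
The function $h$ is concave and piecewise linear. It vanishes on
$\partial\Sigma$ and is positive in the interior, and
\begin{equation}\label{eq:h}
  w\cdot r\ge\lambda(r)\,h(w)\qquad\text{for }w\in\Sigma,\ r\ge0.
\end{equation}
The domains of linearity of $h$ subdivide $\Sigma$. The vertices of this
subdivision are the \emph{corners} $e_i$ and the points proportional to
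the weights in $W$. A triangulation of $\Sigma$ is \emph{admissible} if it
refines this subdivision and has no vertices on $\partial\Sigma$ except
the corners. Its other vertices are called \emph{inner}. We write
$[\Sigma]$ for the sum of its coherently oriented $(n-1)$-simplices.
Homology has coefficients in $K$.

\begin{lemma}\label{lem:top}
  Let $\phi:\Sigma\to\R$ be linear on the simplices of an admissible
  triangulation. Assume that $\phi$ is concave, or that it is convex and
  non-zero at all vertices. Let $A^0$ be the full subcomplex on the inner
  vertices and the corners with $\phi\ge0$. Let $A\subseteq A^0$ be the
  full subcomplex obtained by omitting the inner vertices with
  $\phi\le0$. Then $H_j(A^0,A)=0$ for $1\le j\le n-2$. If
  $H_{n-1}(A^0,A)\ne0$, then $A^0=\Sigma$ and this space is spanned by
  $[\Sigma]$.
\end{lemma}

\begin{proof}
  For a full subcomplex $L$, deleting the barycentric coordinates outside
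  $L$ and rescaling gives a retraction $\pi_L$ onto $L$. It is defined at
  all points with a positive coordinate at some vertex of $L$. The domain
  of $\pi_{A^0}$ is the complement in $\Sigma$ of $\partial\Sigma$ or of
  a proper, possibly empty, face. It is convex, so $A^0$ is contractible.
  It thus suffices to show that $A$ is empty or contractible, or that $A$
  contains $\partial\Sigma$ and the inclusion is a homotopy equivalence.

  Let $\phi$ be concave. If it vanishes at all corners, then it is
  positive in the interior or identically zero. So $A=\Sigma$ or
  $A=\partial\Sigma$. Otherwise the corners with $\phi=0$ span a proper,
  possibly empty, face $Z$, on which $\phi$ vanishes. The set
  $\{\phi>0\}\cup Z$ is convex, contains $A$, and lies in the domain of
  $\pi_A$. So $A$ is empty or contractible.

  Let $\phi$ be convex and non-zero at the vertices, and let
  $A\ne\Sigma$. Moving each point straight to its image under $\pi_A$
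  deforms $U=\{\phi>0\}$ onto $A$, and $U\cap\partial\Sigma$ onto
  $A\cap\partial\Sigma$. By convexity, radial projection from an interior
  point with $\phi<0$ deforms $U$ onto $U\cap\partial\Sigma$. Hence
  $A\cap\partial\Sigma\subseteq A$ is a homotopy equivalence. Finally,
  $A\cap\partial\Sigma$ is empty, a simplex, or $\partial\Sigma$.
\end{proof}

Let $R=\Kx[1/(x_1\cdots x_n)]$. Let $\mathcal K_\bullet$ be the exterior
algebra over $R$ on $\theta_1,\ldots,\theta_n$, with the Koszul
differential $d\theta_i=\theta_if$. Its monomials are the $\ux^a\theta_I$
with $a\in\Z^n$ and $I\subseteq\{1,\ldots,n\}$. Fix an admissible
triangulation, and real numbers $\phi_I(w)$ for all $I$ and all inner
vertices $w$. We call $\ux^a\theta_I$
\begin{itemize}
\item \emph{good at the corner $e_i$} if $(a+\one_I)_i\ge0$,
\item \emph{good at the inner vertex $w$} if $w\cdot a+\phi_I(w)>0$.
\end{itemize}
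An element of $\mathcal K_\bullet$ is good at a vertex if all its
monomials are. The elements which are good at all corners form
$\bigwedge^\bullet\Der$, and $d(\bigwedge^2\Der)=\Ham(f)$.

\begin{proposition}\label{prop:chase}
  Let $f_0$ satisfy AA and let $f\in X$. Assume the following, where $w$
  is any inner vertex and $i\notin I$.
  \begin{itemize}
  \item[(i)] $\phi_{I\cup\{i\}}(w)\le\phi_I(w)+w\cdot\alpha$ whenever
    $\alpha\ge e_i$ and $\lambda(\alpha)\ge1$.
  \item[(ii)] $\phi_I(w)\le\phi_{I\cup\{i\}}(w)+w\cdot c-Mh(w)$ whenever
    $c\ge-e_i$ and $\lambda(c)\ge M-1$.
  \item[(iii)] For each $\ux^a\theta_I$ with $|I|\ge2$ there is a
    function $\phi$ as in Lemma~\ref{lem:top} such that the monomial is
    good exactly at the vertices of $A$.
  \end{itemize}
  If $\xi\in\Der$ and $\xi f$ is good at all vertices, then some element
  of $\xi+\Ham(f)$ is good at all vertices.
\end{proposition}

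\begin{proof}
  For a simplex $\sigma$ let $\mathcal K^0(\sigma)$ consist of the
  elements which are good at the corners of $\Sigma$ lying in $\sigma$,
  and $\mathcal K(\sigma)$ of those which are good at all vertices of
  $\sigma$. The exponents $\alpha$ of $\theta_if$ satisfy $\alpha\ge e_i$
  and $\lambda(\alpha)\ge1$. So by (i) both are subcomplexes.

  Both are exact. To see this, choose a vertex $u$ of $P$ with
  $h(w)=w\cdot u$ on $\sigma$. Then $u_j=0$ for every corner
  $e_j\in\sigma$. By \eqref{eq:AA} we have $\ux^{Mu}=\zeta f$ with
  $v(\zeta)\ge M-1$ for some $M$. Then $\eta=\ux^{-Mu}\zeta$ satisfies
  $d\eta=1$. Its monomials are of the form $\ux^{c-Mu}\theta_i$ with $c$
  as in (ii). Hence $\eta\wedge{}$ preserves goodness at each vertex of
  $\sigma$, and it is a contracting homotopy of both complexes.

  So $Q_\bullet(\sigma)=\mathcal K^0(\sigma)/\mathcal K(\sigma)$ is
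  exact. It is zero if $\sigma\subseteq\partial\Sigma$. Inner vertices
  have positive coordinates, so an element of $\mathcal K_\bullet$ has
  only finitely many monomials which are not good at a given inner
  vertex. Thus $Q_\bullet(\sigma)$ has a basis of monomials. Put
  \[
    C_{j,k}=\bigoplus_{\dim\sigma=j}Q_k(\sigma).
  \]
  The natural maps $Q(\sigma)\to Q(\sigma')$ for $\sigma'\subset\sigma$
  give a simplicial boundary $\partial:C_{j,k}\to C_{j-1,k}$ which
  commutes with $d$. The complex $(C_{\bullet,k},\partial)$ is the direct
  sum, over the monomials $\ux^a\theta_I$ with $|I|=k$, of relative chain
  complexes. For $k\ge2$ these are the complexes of the pairs $(A^0,A)$
  given by (iii).

  The element $z=[\Sigma]\otimes\xi\in C_{n-1,1}$ satisfies
  $\partial z=0$ and $dz=0$. Since $d$ is exact, we find successively
  $y_k\in C_{n+1-k,k}$ for $2\le k\le n$ with
  \[
    dy_2=z,\qquad dy_k=\partial y_{k-1}\quad(k\ge3).
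  \]
  We have $\partial y_n=0$, because $d\partial y_n=0$ and $d$ is
  injective on $C_{\bullet,n}$. Suppose that $k\ge3$ and
  $\partial y_k=0$. As $1\le n+1-k\le n-2$, Lemma~\ref{lem:top} gives
  $y_k=\partial y'$. Replacing $y_{k-1}$ by $y_{k-1}-dy'$ keeps
  $dy_{k-1}$ and achieves $\partial y_{k-1}=0$. In the end
  $\partial y_2=0$. By the last assertion of Lemma~\ref{lem:top},
  $y_2=[\Sigma]\otimes\beta$ with $\beta\in\bigwedge^2\Der$. Hence
  $\xi-d\beta$ vanishes in $Q_1(\sigma)$ for all maximal $\sigma$, which
  is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
  (a) Triangulate the subdivision given by $h$ without adding vertices.
  Every inner vertex $w$ is then $h(w)$ times a weight, so that
  $w\cdot c\ge\lambda(c)h(w)$ for all $c\in\R^n$. Hence, for any
  $t\in\R$,
  \[
    \phi_I(w)=w\cdot\one+(|I|-t)\,h(w)
  \]
  satisfies (i) and (ii). For (iii) take
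  \[
    \phi(w)=w\cdot\big(a+\one+\varepsilon(2\cdot\one_I-\one)\big)
    +(|I|-t-\delta)\,h(w),\qquad0<\varepsilon\ll\delta\ll1.
  \]
  This function is concave or convex. It is positive at the vertices
  where $\ux^a\theta_I$ is good, and negative at the others.

  A power series is good at all vertices if and only if $v^{\one}>t$, and
  a derivation if and only if $v^{\one}>t-1$. Taking $t$ slightly below
  $v^{\one}(g)$ proves the first claim. It follows that the
  $v^{\one}$-initial forms of the elements of $\jj(f)$ are the non-zero
  parts of degree $v^{\one}(\xi)+1$ of the elements $\xi f_0$. They do
  not depend on $f\in X$, and so neither does $\mu(f)$.

  (b) For $w\in\Sigma$ define
  \[
    \phi_I(w)=\inf\big\{w\cdot r+(|I|-1-\lambda(r))\,h(w)\;\big|\;
    r\ge\one_I\big\}.
  \]
  By \eqref{eq:super}, substituting $r+\alpha$ for $r$ gives (i), and
  substituting $r+c$ gives (ii).

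  On the cone $C$ over a facet, $w\cdot r-\lambda(r)h(w)$ is linear in
  $r$, and it is non-negative by \eqref{eq:h}. So the infimum is a
  minimum over the finitely many vertices $r$ of the polyhedra $C_I$. If
  $|I|\ge2$, the coefficient of $h(w)$ is non-negative for each of them,
  by Lemma~\ref{lem:vertices}. Therefore $\phi_I$ is concave and
  piecewise linear. On $\partial\Sigma$ it equals $w\cdot\one_I$.

  Subdivide $\Sigma$ into the domains of linearity of
  $h+\sum_{|I|\ge2}\phi_I$, and triangulate without adding vertices. Each
  summand is concave, hence linear on each simplex. The sum is linear on
  the proper faces of $\Sigma$. So the triangulation is admissible, and
  (iii) holds with $\phi(w)=w\cdot a+\phi_I(w)$.

  Since $\phi_\emptyset=-h$, the elements of $F_+$ are good at all
  vertices, by \eqref{eq:h}. If $w$ is proportional to a weight, then
  $\phi_{\{i\}}(w)=0$, as one sees by taking $r$ in the cone over the
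  corresponding facet. So a derivation which is good at all vertices lies
  in $D_+$. By Proposition~\ref{prop:chase}, $\xi f\in F_+$ implies
  $\xi\in D_++\Ham(f)$. Finally $\Ham(f)\subseteq D_+$, because
  $w_i+w_j<1$ for all weights $w$ and all $i\ne j$.
\end{proof}

\section{Normal forms}\label{sec:nf}

An \emph{algebraic family} is a family $(g_t)_{t\in T}$ of power series
whose coefficients are regular functions on a variety $T$, which may be
reducible. It \emph{covers} $X$ if every $f\in X$ is right equivalent to
some $g_t$.

\begin{theorem}[Minimal normal forms for right equivalence]\label{thm:main}
  Let $P$ be wide, let $f_0$ satisfy AA, and let $B$ be a right
  $\one$-basis.
  \begin{enumerate}
  \item $B$ is a basis of $M_f^+$ for every $f\in X$, and
    $|B|=\mu(f_0)-\kappa(P)$.
  \item For every $f\in X$ the orbit $Gf$ contains exactly one polynomial
    \[
      f_0+\sum_{b\in B}c_b\,b,\qquad c_b\in K.
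    \]
    The $c_b$ are polynomials in finitely many coefficients of $f$.
  \item Each right equivalence class contains only finitely many
    polynomials of this form.
  \item Every algebraic family which covers $X$ has $\dim T\ge|B|$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Normal forms for arbitrary principal parts]\label{thm:general}
  Let $P$, $f_0$ and $\gamma$ be arbitrary, and let $B$ be a right,
  respectively contact $\gamma$-basis. If $f\in X$ has finite Milnor,
  respectively Tjurina number, then it is right, respectively contact
  equivalent to $f_0+\sum_{b\in B_f}c_b\,b$, where
  $B_f\subseteq\{b\in B\mid v^\gamma(b)\ge v^\gamma(f-f_0)\}$ and
  \[
    |B_f|\le\mu(f)-\kappa(P),\qquad\text{respectively}\qquad
    |B_f|\le\tau(f)-\kappa(P)+1.
  \]
\end{theorem}

Terms beyond the determinacy of $f$ can be dropped. So for $\gamma=0$ the
set $B_f$ can be chosen inside the index set $\Lambda_f$ of
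\cite[Theorems~4.4 and 4.5]{BGM11}, which may be much larger. For
instance, take the ordinary degree and
$f=x_1^2+x_2^3+\ldots+x_{n-1}^3+x_n^N$ with $6N\ne0$ in $K$. Then
$|\Lambda_f|$ grows like $N^{n-1}$, while $\mu(f)$ is linear in $N$. Our
proof is the usual analysis of orbits of unipotent groups. In
characteristic zero it corresponds to Arnol'd's spectral sequence
\cite{Arn75}.

We use the following coordinates. Let $H=G$ for right equivalence and
$H=(1+\m)\rtimes G$ for contact equivalence. Arrange $B$ and bases of all
$N_t$ in one sequence $g_1,g_2,\ldots$ with non-decreasing $v^\gamma$.
Every $f\in X$ is uniquely of the form $f_0+\sum s_lg_l$. If
$g_l\notin B$, choose $u_l$ and $\xi_l$ which give rise to it, with
$u_l=0$ for right equivalence. By Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:move}
  f\mapsto(1+su_l)\,\varphi_{s\xi_l}(f)\quad
  \text{adds $s$ to $s_l$ and fixes $s_1,\ldots,s_{l-1}$.}
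\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  The group $H$ acts linearly on $F_+$, and by \eqref{eq:super} it
  changes each $g\in F_+$ only by terms of larger $v^\gamma$. So it acts
  on the quotient $X_l=K^l$ of $X$ with coordinates $s_1,\ldots,s_l$. The
  stabiliser of a point of $X_{l-1}$ acts by translations on the line
  above it. Let $O_l\subseteq X_l$ be the orbit of $f$. The fibres of
  $O_l\to O_{l-1}$ are then either all finite or all whole lines. Let
  $B'$ be the set of those $g_l$ for which they are finite. By
  \eqref{eq:move}, $B'\subseteq B$.

  The number of elements of $B'$ among $g_1,\ldots,g_l$ is the
  codimension of $O_l$. The tangent space of $O_l$ contains the image of
  $D_+f$, respectively of $\m f+D_+f$. In the first case we get
  \begin{equation}\label{eq:count}
    |B'|\le\dim F_+/D_+f
    =\mu(f)+\dim\jj(f)/D_+f-\dim\Kx/F_+\le\mu(f)-\kappa(P).
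  \end{equation}
  In the second case $\m f+D_+f$ has codimension at most
  $1+\dim\Der/D_+$ in $\langle f\rangle+\jj(f)$, and we get
  $|B'|\le\tau(f)-\kappa(P)+1$.

  Now choose compatible points of $O_1,O_2,\ldots$, taking $s_l=0$
  whenever this is possible. Then $s_l=0$ if $g_l\notin B'$ or if
  $v^\gamma(g_l)<v^\gamma(f-f_0)$. The resulting polynomial agrees to
  arbitrarily high order with elements of $Hf$. A power series with
  finite Milnor, respectively Tjurina number is finitely right,
  respectively contact determined \cite{BGM12}. So the polynomial is
  equivalent to $f$.
\end{proof}

\begin{lemma}\label{lem:retract}
  Let $B$ be a finite $\gamma$-basis and $S=f_0+\langle B\rangle_K$.
  There is a map $\rho:X\to S$, polynomial in finitely many coefficients,
  with $\rho|_S=\mathrm{id}$ and $\rho(f)\in Hf$.
\end{lemma}

\begin{proof}
  Use \eqref{eq:move} to make the $s_l$ with $g_l\notin B$ zero, one
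  after the other. The composition converges in $H$, since
  $v^\gamma(u_l)$ and $v^\gamma(\xi_l)$ tend to infinity. The coordinates
  belonging to $B$ are final after finitely many steps.
\end{proof}

To count moduli we need the tangent spaces of orbits. In positive
characteristic orbit maps can be inseparable \cite{GP17}, so an argument
is required. Separability on high jets is also studied by Svoray
\cite{Svo26}. The short proof below uses the device from Tougeron's
implicit function theorem \cite{Tou68}.

\begin{lemma}\label{lem:sep}
  Let $f\in\m^2$ with $\mu=\mu(f)<\infty$, and let $k\ge2\mu$. The orbit
  of the $k$-jet of $f$ under $\Aut(\Kx/\m^{k+1})$ has tangent space
  $\m\jj(f)/\m^{k+1}$ at $f$.
\end{lemma}

\begin{proof}
  This space is the image of the differential of the orbit map. By a
  dimension count it suffices to show that the kernel is tangent to the
  reduced stabiliser. Let $\xi\in\m\Der$ with $\xi f\in\m^{k+1}$. Since
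  $\m^\mu\subseteq\jj(f)$, we have $\xi=\xi'+\eta$ with
  $\xi'\in\m^{k+1-\mu}\Der$ and $\eta\in\Ham(f)$. The maps
  $\ux\mapsto\ux+s\,\xi'(\ux)$ fix the $k$-jet of $f$, because
  $2(k+1-\mu)>k$.

  Write $\eta(\ux)=A\nabla f$ with an alternating matrix $A$ over $\Kx$,
  and write $f(\ux+\uz)=f+(\nabla f)^T\uz+\uz^TQ(\ux,\uz)\,\uz$. The
  matrix equation
  \[
    U=sA-U^TQ(\ux,U\nabla f)\,U
  \]
  can be solved over $K[[\ux,s]]$ by iteration, with $U\equiv sA$ modulo
  $s^2$. Then
  \[
    f(\ux+U\nabla f)=f+s\,(\nabla f)^TA\,\nabla f=f.
  \]
  So $\xi'$ and $\eta$ are both tangent to formal arcs in the stabiliser,
  and such arcs lie in the reduced stabiliser.
\end{proof}

\begin{proposition}\label{prop:lower}
  Let $f_0\in\m^2$ satisfy AA, let $f\in X$, and let
  $b_1,\ldots,b_m\in F_+$ be a basis of $M_f^+$. Let $U$ be the set of
  $c\in K^m$ such that the $b_i$ are independent in the Milnor algebra of
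  $f^c=f+\sum c_ib_i$. Then each right equivalence class contains $f^c$
  for only finitely many $c\in U$. Every algebraic family which covers
  $X$ has $\dim T\ge m$.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:div}(a) all $f^c$ have the same Milnor number
  $\mu$. So $U$ is defined by the open condition
  $\dim\Kx/(\jj(f^c)+\m^\mu+\sum Kb_i)\le\mu-m$, and it contains $0$. We
  pass to $2\mu$-jets. By Lemma~\ref{lem:sep} the intersection of an
  orbit with $\{f^c\mid c\in U\}$ has zero tangent spaces, so it is
  finite. Now consider the constructible set of pairs
  $(c,t)\in U\times T$ for which the jets of $f^c$ and $g_t$ lie in one
  orbit. It maps onto $U$ and has finite fibres over $T$. Hence
  $\dim T\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (a) Suppose $0\ne g\in\langle B\rangle_K\cap\jj(f)$, and let
  $t=v^{\one}(g)$. By Theorem~\ref{thm:div}(a), $g=\xi f$ with
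  $v^{\one}(\xi)\ge t-1$. By Theorem~\ref{thm:div}(b), $\xi\in D_+$. As
  $v^{\one}(\xi f-\xi f_0)>t$, the $E_t$-component of $g$ lies in $N_t$.
  This contradicts the choice of $B$. So $B$ is independent in $M_f$, and
  in particular finite.

  By successive approximation $F_+=\langle B\rangle_K+D_+f$, so $B$ is a
  basis of $F_+/D_+f$ and of $M_f^+$. By Theorem~\ref{thm:div}(b) the map
  $\Der/D_+\to\jj(f)/D_+f$ is bijective. Thus the last inequality in
  \eqref{eq:count} is an equality, and $|B|=\mu(f_0)-\kappa(P)$.

  (c) and (d) We have $f_0\in\m^2$, since all $w_i<1$ by
  Lemma~\ref{lem:vertices}. Apply Proposition~\ref{prop:lower} to $f_0$
  and $B$. By (a), $U$ is the whole parameter space.

  (b) For $\rho$ as in Lemma~\ref{lem:retract} we have
  $\rho(Gf)=Gf\cap S$. This set is the image of a connected algebraic
  group, and it is finite by (c). So it consists of the single point
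  $\rho(f)$.
\end{proof}

\begin{corollary}\label{cor:low}
  In each of the following cases $f$ is right equivalent to a member of a
  family $f_0+\sum_{b\in B}c_b\,b$ which has the properties (a)--(d) of
  Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item $n=2$, and $f_0=\In_P(f)$ satisfies AA with $\mu(f_0)>1$.
  \item $f\in\m^3$ is convenient and NND, its Newton diagram $P$ has no
    thin edge, and $f_0=\In_P(f)$.
  \item $n=3$, $f\in\m^3$ is convenient and NND, and $f_0=\In_{P'}(f)$.
    Here the polytope $P'$ of Proposition~\ref{prop:three} takes the
    place of $P$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{thm:main} with Remark~\ref{rem:AA} and
  Propositions~\ref{prop:wide} and \ref{prop:three}.
\end{proof}

In case (b) the Milnor number is the Newton number of $P$ \cite{Kou76}.
So the number of parameters depends only on $P$, and not on $f_0$ or on
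the characteristic.

\section{Examples}\label{sec:ex}

We first compare the new normal forms with those from regular bases. Note
that a convenient $f_0$ is NND if, on each facet, its exponent vectors are
linearly independent over $K$.

\begin{example}[$J_{k,i}$-Singularities and their suspensions]\label{ex:J}
  Let $k\ge3$, $q>3k$ and $6kq\ne0$ in $K$, and let
  \[
    f_0=x^3+x^2y^k+y^q+x_3^q+\ldots+x_n^q.
  \]
  It is NND, and its Newton diagram $P$ is wide, with weights
  \[
    w=\big(\tfrac{q-k}{2q},\tfrac1q,\tfrac1q,\ldots,\tfrac1q\big),\qquad
    w'=\big(\tfrac13,\tfrac1{3k},\tfrac1q,\ldots,\tfrac1q\big).
  \]
  For $1\le j<k/2-1$ the derivation
  \[
    \xi_j=(kx^2y^{k-1-j}+qy^{q-1-j})\,\partial_x-2xy^{k-j}\,\partial_y
  \]
  has $v(\xi_j)=1-w_1-(j+1)/q>0$, and $w'$ takes larger values on its
  exponents. As $\xi_jf_0=\xi_j(x^3)$ and $3w_1>1$, we get
  $v(\xi_jf_0)>v(\xi_j)+1$.

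  For large $t$ consider the filtered map
  $L:D_+/\{v\ge t\}\to F_+/\{v\ge t+1\}$, $\xi\mapsto\xi f_0$. Its
  cokernel is $M_{f_0}^+$, while a $0$-basis is a basis of the cokernel
  of $\gr L$. By \eqref{eq:AA} the kernel of $L$ is the image of
  $\Ham(f_0)$, on which $v\ge1-w_1-1/q$. The $\xi_j$ give elements of
  $\ker\gr L$ in distinct smaller degrees. Hence the normal form of
  \cite[Corollary~4.6]{BGM11} has at least $\lceil k/2\rceil-2$ more
  parameters than that of Theorem~\ref{thm:main}.

  For $n=2$ we have $\mu(f_0)=3k+q-2$ and $\kappa(P)=2k+q$. So
  Theorem~\ref{thm:main} uses $k-2$ parameters, and a regular basis uses
  at least $\lceil3k/2\rceil-4$.\hfill$\Box$
\end{example}

\begin{example}[$E_{3,3}$-Singularity in characteristic $3$]
  The shift also helps for contact equivalence. Let $\Char(K)=3$ and
  $f_0=x^{12}+x^3y^2+y^3$, let $P$ be its Newton diagram, and take
  $\gamma=\one$. A monomial $\ux^\alpha\in F_+$ divisible by $x^3y$
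  equals $\frac12\ux^{\alpha-(3,2)}\theta_2f_0$. It lies in some $N_t$,
  because $(3,2)$ is on both facets. The multiplier $u=x^{i-12}$ then
  removes $x^i$ for $i\ge13$, the term $uy^3$ having larger $v^{\one}$.
  The multiplier $u=x^iy^{j-3}$ removes $x^iy^j$ for $i\le2$ and $j\ge4$.
  Only $xy^3$ and $x^2y^3$ remain. By Lemma~\ref{lem:retract} every
  $f\in X$ satisfies
  \[
    f\sim_cf_0+c_1\,xy^3+c_2\,x^2y^3.
  \]
  So the third parameter in \cite[Example~5.9]{BGM11} is
  superfluous.\hfill$\Box$
\end{example}

It remains to see that Theorem~\ref{thm:main} fails without a hypothesis
on $P$.

\begin{lemma}\label{lem:jump}
  Let $f_0\in\m^2$ satisfy AA. Suppose that $\xi\in\Der$ and $g\in F_+$
  satisfy
  \[
    \xi f_0\in F_+\qquad\text{and}\qquad\xi g\notin F_++\jj(f_0).
  \]
  Then every algebraic family which covers $X$ has
  $\dim T>\dim M_{f_0}^+$.
\end{lemma}

\begin{proof}
  Let $L_s:\Der\to\Kx/F_+$ be given by $\eta\mapsto\eta(f_0+sg)$. By
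  Theorem~\ref{thm:div}(a),
  \[
    \dim M^+_{f_0+sg}=\mu(f_0)-\dim\Kx/F_++\rank L_s.
  \]
  Choose $\eta_1,\ldots,\eta_m$ such that the $L_0\eta_i$ form a basis of
  the image of $L_0$. The vectors $L_s\eta_1,\ldots,L_s\eta_m,\xi g$ are
  independent for $s=0$, hence for almost all $s$. For $s\ne0$ they lie
  in the image of $L_s$, since $L_s\xi=s\,\xi g$. So
  $\rank L_s>\rank L_0$ for some $s$, and Proposition~\ref{prop:lower}
  applies to $f_0+sg$.
\end{proof}

\begin{example}[Positive characteristic, $n\ge3$]\label{ex:p}
  Let $\Char(K)=p>0$. Choose a multiple $q\ge10$ of $p$ and
  $a\in\{8,9\}$ prime to $p$, and let
  \[
    f_0=xz^a+\big(x^a+y^{q+1}+y^qz+yz^{3q-2}+z^{4q+1}\big).
  \]
  Its Newton diagram $P$ consists of the four triangles spanned by $xz^a$
  and two consecutive monomials in the bracket. Their weights are
  \[
    \Big(\frac1a,\frac1{q+1},\frac{a-1}{a^2}\Big),\quad
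    \frac{(q+1-a,1,1)}{q+1},\quad
    \frac{(3q+1-a,3,1)}{3q+1},\quad
    \frac{(4q+1-a,q+3,1)}{4q+1}.
  \]
  Indeed, each is $>1$ on the other monomials, as $(a-1)(q+1)>a^2$. Up to
  sign, the determinants of the triangles are $a^2(q+1)$, $q+1$,
  $q(3q-2)-1$ and $4q+1$. They are prime to $p$, so $f_0$ is convenient
  and NND. Take
  \[
    \xi=z^2\partial_y-z^{3q-a}\partial_x,\qquad g=y^{q-1}z^5.
  \]
  Then $\xi f_0=y^qz^2-ax^{a-1}z^{3q-a}\in F_+$. The monomials
  $y^{q-1}z^4$ and $y^{q-2}z^7$ lie on $P$. So $g\in F_+$, and
  $\xi g=-y^{q-2}z^7$ is not in the monomial ideal
  $F_++\langle x,y^q,z^a\rangle$. This ideal contains $\jj(f_0)$, because
  $q=0$ in $K$. Thus Lemma~\ref{lem:jump} applies.

  For $n>3$ add $x_4^{q+1}+\ldots+x_n^{q+1}$ to $f_0$, and add
  $x_4,\ldots,x_n$ to the ideal.\hfill$\Box$
\end{example}

\begin{example}[Characteristic zero, $n\ge4$]\label{ex:0}
  Let $\Char(K)=0$ and
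  \[
    f_0=x^8+u^8+(x+u)z^6+z^8+y^3.
  \]
  The weights of $(x,u,z,y)$ on its Newton diagram are $(6,6,7,16)/48$
  and $(6,6,3,8)/24$. The only face polynomial which does not contain
  $y^3$ and has dependent exponents is $x^8+u^8+(x+u)z^6$. A critical
  point of it in the torus would satisfy $x=-u$ and $x^7=u^7$, which is
  impossible. So $f_0$ is convenient and NND. Take
  $\xi=z(\partial_u-\partial_x)$ and $g=yuz^4\in F_+$. Then
  $\xi f_0=8z(u^7-x^7)\in F_+$, while $\xi g=yz^5$ is not in the ideal
  $F_++\langle x,u,y^2,z^6\rangle\supseteq\jj(f_0)$. Again
  Lemma~\ref{lem:jump} applies. For $n>4$ add the cubes of the other
  variables.\hfill$\Box$
\end{example}

\begin{corollary}\label{cor:sharp}
  Consider the following statement: for every convenient NND principal
  part $f_0$ in $n$ variables there is a basis $B\subset F_+$ of
  $M_{f_0}^+$ such that the family \eqref{eq:family} covers $X$. In every
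  positive characteristic it holds if and only if $n=2$. In
  characteristic zero it holds for $n=2$ and fails for $n\ge4$.
\end{corollary}

\begin{proof}
  For $n=2$ and $\mu(f_0)>1$ use Corollary~\ref{cor:low}(a). If
  $\mu(f_0)\le1$, then $M_{f_0}^+=0$. All $f\in X$ have the Milnor number
  of $f_0$, and elements of $\m$ with the same Milnor number $0$ or $1$
  are right equivalent \cite[Section~2]{BGM11}. The negative assertions
  are Examples~\ref{ex:p} and \ref{ex:0}.
\end{proof}

\end{document}
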